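\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Induced subgraphs of equal order and size]{Large disjoint induced subgraphs of equal order and size: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Kittipassorn, Narayanan and Scott proved that every graph on $n$ vertices has two disjoint vertex sets of the same size $n/2-o(n)$ that induce equally many edges. We give a short, elementary proof of their theorem, which also improves the error term to $O(n^{3/4}\log n)$.
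\end{abstract}

\maketitle

\section{Introduction}
How many vertices must we remove from a graph before the rest can be cut into two halves that induce equally many edges? Write $f(G)$ for the maximum of $|A|$ over all disjoint sets $A,B\subset V(G)$ that have the same size and induce the same number of edges, and write $f(n)$ for the least value of $f(G)$ among graphs of order $n$.

This function was introduced by Caro and Yuster~\cite{CY}, who proved that
\begin{equation}\label{eq:CY}
\Omega(\sqrt n)\le f(n)\le n/2-\Omega(\log\log n).
\end{equation}
They also showed that $f(G)\ge n/2-o(n)$ when $G$ has at most $n^{2-\alpha}$ edges for a fixed $\alpha>0$, and Axenovich, Martin and Ueckerdt~\cite{AMU} extended this to $o(n^2/(\log n)^2)$ edges. Random graphs were treated by Ben-Eliezer and Krivelevich~\cite{BK}. Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} then answered a question of Caro and Yuster by proving that $f(G)\ge n/2-o(n)$ for every graph $G$ of order $n$. They indicated that their method should give an error term of $n/(\log\log n)^c$ for some $c>0$.

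Our purpose is to give a simpler proof of their theorem. The argument saves a power of $n$ at no extra cost; we are not aware of an earlier bound of this kind.

\begin{theorem}\label{thm:main}
Every graph $G$ on $n\ge 2$ vertices satisfies
\[f(G)\ge n/2-O(n^{3/4}\log n).\]
In particular, for each $\eps>0$ we have $f(n)\ge n/2-\eps n$ for all sufficiently large $n$.
\end{theorem}

Combined with the upper bound in~\eqref{eq:CY}, which is likewise quoted in~\cite{BKNS}, this gives $n/2-o(n)\le f(n)\le n/2-\Omega(\log\log n)$.

Several of our ideas come from earlier work. Balancing degree sums by means of pairs with small degree difference is a technique of~\cite{BK,AMU,BKNS}. From~\cite{BKNS} we take the grouping of vertices by degree, the deletion of whole pairs, and the creation of `gadgets' by random deletion at a rate found by dyadic pigeonholing. Small sets with equal degree sums appear in~\cite{AMU}, and in~\cite{CY,AMU} some edges and independent vertices of a sparse graph are set aside for a final correction.

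What we add are two devices: four-vertex gadgets that are exactly balanced before the deletion, and a reserve of eight vertices that solves every divisibility problem after it. With these, one argument replaces the four cases of~\cite{BKNS}. We need only one kind of gadget, and we use no parity conditioning, anticoncentration estimates or Ramsey theory.

Section~\ref{sec:prelim} fixes our notation and Section~\ref{sec:strategy} explains the plan. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $G=(V,E)$ be a graph and let $U\subset V$. We denote by $e(U)$ the number of edges inside $U$. For any $v\in V$, we let $d_U(v)$ be the number of neighbours of $v$ in $U$, and we put $d_U(X)=\sum_{v\in X}d_U(v)$. A \emph{pair} is a set $\{x,y\}$ of two vertices, and its \emph{difference} in $U$ is $|d_U(x)-d_U(y)|$.

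We shall build two disjoint sets $A$ and $B$ out of pairs. To \emph{place} a pair is to add one of its vertices to $A$ and the other to $B$. The \emph{imbalance} of $A$ and $B$ is
\[D=e(A)-e(B).\]
Logarithms are to base $2$, and all implied constants are absolute.

\subsection{Preliminary observations}
If $T=A\cup B$, then each edge between $A$ and $B$ is counted once in $d_T(A)$ and once in $d_T(B)$. Hence
\begin{equation}\label{eq:degree}
2D=d_T(A)-d_T(B).
\end{equation}
The only outside result used in our proof is this case of Hoeffding's inequality~\cite{H}.

\begin{proposition}\label{prop:hoeffding}
If $Z$ is a sum of at most $n$ independent random variables, each with values in an interval of length $2$, then $\PP(|Z-\E Z|\ge\lambda)\le 2e^{-\lambda^2/(2n)}$ for all $\lambda>0$.
\end{proposition}

\section{Overview of our strategy}\label{sec:strategy}
We first pair up vertices of similar degree. Two pairs with the same difference, placed in opposite directions, contribute nothing to~\eqref{eq:degree}; they form a \emph{gadget}. We then delete a few pairs at random, after which many gadgets contribute exactly $q$, for some $q\in\{1,2,3,4\}$. Placing the surviving pairs greedily makes $D$ small, and reversing these gadgets moves $D$ in steps of $q$. So we can reach $D=0$ provided that $q$ divides $D$.

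To arrange this divisibility, we keep two switches in reserve. A \emph{switch} consists of two disjoint pairs that can be labelled $\{x_1,y_1\}$ and $\{x_2,y_2\}$ so that $x_1x_2$ is an edge and $y_1y_2$ is not.

\begin{lemma}\label{lem:switch}
Let $M\in\{3,4\}$ and $r\in\{-1,0,1\}$. Suppose that each vertex of a switch lies outside $A\cup B$ and has as many neighbours in $A$ as in $B$. Then by placing neither, one or both of its pairs, we can change $D$ by an amount congruent to $r$ modulo $M$.
\end{lemma}

\begin{proof}
If $r=0$, place nothing. Otherwise, let $a_i=d_A(x_i)-d_A(y_i)$. Adding $x_i$ to $A$ and $y_i$ to $B$, for $i=1$ only, for $i=2$ only, or for both, changes $D$ by
\[a_1,\qquad a_2,\qquad\text{or}\qquad a_1+a_2+1\]
respectively. Placing the same pairs the other way round negates the change. No prime divides all three numbers. As $M$ is a prime power, one of them is therefore coprime to $M$, that is, congruent to $\pm1$ modulo $M$.
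\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Put $\eta=n^{-1/4}\log n$ and $L=\sqrt{n\log n}$. We must find disjoint sets $A$ and $B$ of equal size, with $D=0$, that cover all but $O(\eta n)$ vertices.

\medskip
\textsc{Pairs and switches.}
Divide the vertices into classes according to the value of $\lfloor d_V(v)/\sqrt n\rfloor$, and perform the following step twice.

Take a maximal collection of disjoint pairs $\{x_i,y_i\}$, each lying within a class. There are $O(\sqrt n)$ classes, so these pairs cover all but $O(\sqrt n)$ vertices of $G$. If no two of them form a switch, then the $x_i$ and the $y_i$ induce isomorphic graphs and we are done. Otherwise, choose such a switch and remove its four vertices from their classes. Then subdivide each class into at most $16$ classes according to adjacency to these four vertices.

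Call the two switches $\cS_1$ and $\cS_2$, in the order in which they were found. Let $\cP$ be a maximal collection of disjoint pairs within the final classes, and let $U$ be its union, so that $n-|U|=O(\sqrt n)$. The construction ensures the following.
\begin{enumerate}[(a)]
\item The two vertices of any pair in $\cP$ have the same neighbours in both switches, and the two vertices of either pair in $\cS_2$ have the same neighbours in $\cS_1$.
\item Every pair in $\cP\cup\cS_1\cup\cS_2$ has difference at most $\sqrt n+(n-|U|)=O(\sqrt n)$ in $U$.
\end{enumerate}

\medskip
\textsc{Gadgets.}
By (b), the differences in $U$ take only $O(\sqrt n)$ values. We may therefore group all but $O(\sqrt n)$ members of $\cP$ into disjoint \emph{gadgets}, each consisting of two pairs $\{x,y\}$ and $\{x',y'\}$ with $d_U(x)-d_U(y)=d_U(x')-d_U(y')$. The \emph{sides} of such a gadget $Q$ are $X=\{x,y'\}$ and $Y=\{x',y\}$, and its \emph{weight} in a set $T\subset V$ is
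\[w_Q(T)=d_T(X)-d_T(Y).\]
The weight is additive over disjoint sets, and $w_Q(U)=0$. So if $T$ is obtained from $U$ by deleting some pairs of $\cP$, then
\begin{equation}\label{eq:weight}
w_Q(T)=-\sum_{P\text{ deleted}}w_Q(P).
\end{equation}
Each term is an integer of absolute value at most $4$. Say that $P\in\cP$ \emph{affects} $Q$ if $w_Q(P)\ne0$ and $P$ is not one of the two pairs of $Q$. Let $s(Q)$ be the number of pairs that affect $Q$.

Suppose that fewer than $\eta n$ gadgets have $s(Q)>0$, and let $T$ be the set of vertices in the other gadgets. Then $|T|=n-O(\eta n)$, and by~\eqref{eq:weight}, every gadget inside $T$ has weight zero in $T$. Putting one side of each into $A$ and the other into $B$ gives $D=0$ by~\eqref{eq:degree}, and we are done.

We may thus assume that at least $\eta n$ gadgets have $1\le s(Q)\le n/2$. Then there is a power of two $N\ge1$ such that at least $\eta n/\log n$ gadgets have $N\le s(Q)<2N$.

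\medskip
\textsc{Random deletion.}
Delete each pair of $\cP$ independently with probability $p=\eta/N$, and let $T$ be what remains of $U$. Call a gadget \emph{good} if both of its own pairs survive and exactly one of the pairs affecting it is deleted. By~\eqref{eq:weight}, a good gadget satisfies $1\le|w_Q(T)|\le4$. A gadget with $s=s(Q)\in[N,2N)$ is good with probability
\[sp(1-p)^{s+1}\ge Np(1-2Np)=\eta(1-2\eta)\ge\eta/2.\]
So the expected number of good gadgets is at least $\eta^2n/(2\log n)=\frac12\sqrt n\log n$.

Proposition~\ref{prop:hoeffding} applies to $|T|$, and to $d_T(x)-d_T(y)$ for each $\{x,y\}\in\cP\cup\cS_1\cup\cS_2$, with one summand for each member of $\cP$. The means are $(1-p)|U|$ and, by (b), $O(\sqrt n)$ respectively. By the union bound, the probability that any of these variables deviates from its mean by $3L$ or more is less than $1/n$. Such outcomes contribute at most $1$ to the expected number of good gadgets. Hence we may fix $T$ so that
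\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $|T|=n-O(\eta n)$,
\item every pair in $\cP\cup\cS_1\cup\cS_2$ has difference $O(L)$ in $T$, and
\item at least $\frac12\sqrt n\log n-1$ gadgets are good.
\end{enumerate}

\medskip
\textsc{Constructing the two sets.}
Let $t=\lfloor\frac1{20}\sqrt n\log n\rfloor$, and note that $L=o(t)$. By (e), we can select $2t$ good gadgets with the same value $q\in\{1,2,3,4\}$ of $|w_Q(T)|$. Rename their sides if necessary so that $w_Q(T)=q$. Put $X$ into $A$ and $Y$ into $B$ for $t$ of them, and do the opposite for the other $t$. This places all their pairs, and so far $d_T(A)-d_T(B)=0$.

Place the remaining pairs of $\cP$ inside $T$ one by one, always giving the vertex with the larger value of $d_T$ to the set with the smaller value of $d_T$, and breaking ties arbitrarily. Then $|d_T(A)-d_T(B)|$ never exceeds the largest difference in $T$ of a pair in $\cP$. At the end $A\cup B=T$, so $|D|=O(L)$ by (d) and~\eqref{eq:degree}.

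Choose $M\in\{3,4\}$ divisible by $q$, and choose $r_1,r_2\in\{-1,0,1\}$ such that $M$ divides $D+r_1+r_2$. Apply Lemma~\ref{lem:switch} first to $\cS_2$ with $r=r_2$, and then to $\cS_1$ with $r=r_1$. Its hypothesis holds both times: by (a), each vertex of the switch in question is adjacent to both vertices or to neither vertex of every pair placed before it. Now $q$ divides $D$.

Let $T'$ be the new set $A\cup B$. By (a), we have $d_{T'}(x)-d_{T'}(y)=d_T(x)-d_T(y)$ for every $\{x,y\}\in\cP$. In particular, the selected gadgets have weight $q$ in $T'$. We have placed at most four new pairs, and each has difference $O(L)$ in $T'$ by (d), since $|T'\setminus T|\le8$. So~\eqref{eq:degree} still gives $|D|=O(L)$, and hence $|D|\le t$.

Finally, exchanging the sides of a selected gadget between $A$ and $B$ preserves $|A|$, $|B|$ and $T'$. By~\eqref{eq:degree}, it lowers $D$ by $q$ if $X$ was in $A$, and raises $D$ by $q$ if $X$ was in $B$. There are $t$ gadgets of each kind, so $|D|/q$ exchanges bring $D$ to zero. We then have $e(A)=e(B)$ and $|A|=|B|\ge|T|/2$, and the theorem follows from (c).
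\end{proof}

\section{Conclusion}\label{sec:conc}
We now know that $n/2-f(n)$ lies between $\Omega(\log\log n)$ and $O(n^{3/4}\log n)$. The exponent $3/4$ comes from a single comparison: deleting at most about $\eta n$ vertices creates about $\eta^2n/\log n$ good gadgets, and these have to absorb an imbalance of order $\sqrt{n\log n}$. We do not expect this exponent to be optimal. The authors of~\cite{BKNS} suspect that the following question has a positive answer.

\begin{problem}
Is $n/2-f(n)=o(n^{\eps})$ for every fixed $\eps>0$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AMU}
M.~Axenovich, R.~Martin and T.~Ueckerdt, \emph{Twins in graphs}, European J. Combin. \textbf{39} (2014), 188--197; arXiv:1303.5626.

\bibitem{BK}
I.~Ben-Eliezer and M.~Krivelevich, \emph{Perfectly balanced partitions of smoothed graphs}, Electron. J. Combin. \textbf{16} (2009), no.~1, N14.

\bibitem{BKNS}
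B.~Bollob\'as, T.~Kittipassorn, B.~Narayanan and A.~Scott, \emph{Disjoint induced subgraphs of the same order and size}, European J. Combin. \textbf{49} (2015), 153--166; arXiv:1312.1680.

\bibitem{CY}
Y.~Caro and R.~Yuster, \emph{Large disjoint subgraphs with the same order and size}, European J. Combin. \textbf{30} (2009), 813--821.

\bibitem{H}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\end{thebibliography}

\end{document}
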